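\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\restr}{\!\restriction\!}
\newcommand{\conv}{\!\downarrow}
\newcommand{\blank}{\square}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dega}{\mathbf{a}}
\newcommand{\degb}{\mathbf{b}}
\newcommand{\degc}{\mathbf{c}}
\newcommand{\degd}{\mathbf{d}}
\newcommand{\dego}{\mathbf{0}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\cpy}{\mathrm{copy}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem*{construct}{Construction}
\newtheorem*{verify}{Verification}

\begin{document}

\title{Lowness for isomorphism, exact pairs, and the Turing jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

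\begin{abstract}
We show that any exact pair for a nonzero countable ideal of degrees that are low for isomorphism can be replaced, without changing the jump of its join, by an exact pair whose join is low for isomorphism. The zero ideal behaves differently: the jumps of the nonzero degrees that are low for isomorphism are precisely the degrees above $\dego'$ that are hyperimmune relative to $\dego'$. We also prove a join theorem for exact pairs and conclude that every countable ideal within these degrees is an intersection of maximal ones.
\end{abstract}

\maketitle

\section{Introduction}

A Turing degree $\degd$ is low for isomorphism if any two computable structures that are $\degd$-computably isomorphic are computably isomorphic. The notion is due to Franklin and Solomon, who showed that the 2-generic degrees have this property and that the nonzero $\Delta^0_2$ degrees do not \cite{fs-lowim}. Franklin and Turetsky later proved that $\degd$ is low for isomorphism exactly when it is low for paths, that is, when every $\Pi^0_1$ class in Baire space with a $\degd$-computable element has a computable element \cite{ft-lowpaths}.

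These degrees are closed downward but not under join. Nevertheless, Franklin and Solomon proved that any increasing sequence of them has an exact pair whose join is again low for isomorphism \cite{fs-ideals}. Their proof adds requirements to the construction of Kleene, Post, and Spector \cite{kp54,spector56}, and the new requirements cost a quantifier. If $A$ is the join of representatives of the sequence, the classical construction can be carried out below $A'$, while theirs asks $\Sigma^0_2$ questions and gives the bound $A''$. Since $\dego'$ bounds no nonzero degree that is low for isomorphism, one might expect this cost to be unavoidable.

We show that it can be removed entirely. In Section \ref{sec:exact}, we prove that if $\I\neq\{\dego\}$ is a countable ideal of degrees that are low for isomorphism and $\degd_0,\degd_1$ is \emph{any} exact pair for $\I$, then $\I$ has an exact pair $\degb_0,\degb_1$ such that $\degb_0\oplus\degb_1$ is low for isomorphism and
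\[
\degb_0'=\degb_1'=(\degb_0\oplus\degb_1)'=(\degd_0\oplus\degd_1)'.
\]
We also identify the degrees that occur as this jump. In the setting of \cite{fs-ideals}, they include the degree of $A'$ and every degree above it. It follows that Friedberg's jump inversion theorem \cite{friedberg57} holds within the low for isomorphism degrees above each of them except $\dego$, and we determine the range of the jump in that case as well. Jumps of exact pairs and upper bounds have been studied before by Hodes, for ideals closed under the jump \cite{hodes83}, and by Ku\v{c}era and Slaman, for ideals of $\Delta^0_2$ degrees \cite{ks09}. No nonzero ideal of either kind consists of degrees that are low for isomorphism.

The main new ingredient appears in Section \ref{sec:agree}: a single noncomputable member of the ideal supplies time bounds that, infinitely often, are large enough to settle the $\Sigma^0_2$ questions. This also yields a description of lowness for isomorphism that mentions neither structures nor classes. In Section \ref{sec:max}, we strengthen the theorem of Franklin and Solomon in a second direction by controlling the joins of the exact pair with a degree outside the ideal, and we give two examples that limit further generalization.

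We write $\varphi_e$ for the $e$-th partial computable function and $\Phi_e$ for the $e$-th Turing functional. An ideal is a nonempty set of degrees closed downward and under join. We say that a set or function is low for isomorphism, or belongs to an ideal, when this is true of its degree. A function $h$ dominates $g$ if $h(n)\geq g(n)$ for almost all $n$. A degree $\degc\geq\dego'$ is hyperimmune relative to $\dego'$ if it computes a function that no $\dego'$-computable function dominates. Finally, a subclass of $\omega^\omega$ is \emph{special} if it has no computable element.

\section{Lengths of agreement}\label{sec:agree}

We will use the theorem of Franklin and Turetsky in the following form.

\begin{lemma}\label{lem:pi2}
A function $X\in\omega^\omega$ is low for isomorphism if and only if it belongs to no special $\Pi^0_2$ class.
\end{lemma}

\begin{proof}
Suppose $X$ is low for paths and belongs to $\cP=\{Y\mid \forall n\,\exists m\,R(Y\restr m,n)\}$, where $R$ is computable. The $\Pi^0_1$ class $\{Y\oplus w\mid\forall n\,R(Y\restr w(n),n)\}$ has an $X$-computable element and hence a computable one, so $\cP$ is not special. Conversely, if $\Phi_e^X$ belongs to a special $\Pi^0_1$ class $\mathcal{Q}$, then $X$ belongs to the special $\Pi^0_2$ class $\{Y\mid \Phi_e^Y\text{ is total and belongs to }\mathcal{Q}\}$.
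\end{proof}

\begin{definition}
For $f\in\omega^\omega$, the \emph{length of agreement} of $f$ is
\[
\ell_f(n)=\sup\{k\mid(\exists e\leq n)(\forall x<k)\,[\varphi_e(x)\conv=f(x)]\}.
\]
For a Turing functional $\Theta$, let $r^Y_\Theta(n)$ be the least $k$ such that $\Theta^Y(n,k)$ diverges, or $\infty$ if there is no such $k$. We say that $\Theta$ \emph{stalls} if $r_\Theta^Y(n)<\infty$ for every $n$ and every computable $Y$.
\end{definition}

If $f$ is computable, then $\ell_f(n)=\infty$ for almost all $n$. Otherwise, $\ell_f$ is a nondecreasing function from $\omega$ to $\omega$, and $\ell_f\leq_T f\oplus\emptyset'$. The next lemma exploits this contrast.

\begin{lemma}\label{lem:escape}
Let $X$ be low for isomorphism, let $f\leq_T X$ be noncomputable, and suppose that $\Theta$ stalls. Then there are infinitely many $n$ such that
\[
\ell_f(n)>\max_{m\leq n}r^X_\Theta(m).
\]
\end{lemma}

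\begin{proof}
Suppose that the inequality fails for all $n\geq n_0$. Let $\cP$ be the class of all $Y\oplus u$ such that
\[
(\forall n\geq n_0)(\forall k)\left[\ell_u(n)\geq k\ \rightarrow\ (\exists m\leq n)\ r^Y_\Theta(m)\geq k\right].
\]
Each side of the implication is $\Sigma^0_1$, so $\cP$ is a $\Pi^0_2$ class. It contains $X\oplus f$, which is low for isomorphism, so it has a computable element $Y\oplus u$. Choose $n\geq n_0$ with $\ell_u(n)=\infty$. Then $r^Y_\Theta(m)=\infty$ for some $m\leq n$, contradicting the assumption that $\Theta$ stalls.
\end{proof}

The case in which $\Theta$ ignores its oracle already characterizes our degrees.

\begin{prop}\label{prop:char}
The following are equivalent for a degree $\degd$.
\begin{enumerate}
\item $\degd$ is low for isomorphism.
\item For every noncomputable $f\leq_T\degd$, no $\dego'$-computable function dominates $\ell_f$.
\item For all functions $f\leq_T\degd$ and $h\leq_T\dego'$, there is an $e$ such that $\varphi_e(x)\conv=f(x)$ for every $x<h(e)$.
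\end{enumerate}
\end{prop}

\begin{proof}
Assume (1), and let $h=\lim_s h_s$ be a $\dego'$-computable function with a computable approximation. Let $\Theta^Y(n,k)$ converge if and only if $k<h_s(n)$ for some $s$. For every $Y$, the value $r^Y_\Theta(n)=\max_s h_s(n)$ is finite and at least $h(n)$, so (2) follows from Lemma \ref{lem:escape}.

Assume (2), and fix $f$ and $h$ as in (3). We may suppose that $f$ is noncomputable. Choose $n$ with $\ell_f(n)>\max_{m\leq n}h(m)$. Any $e\leq n$ witnessing the value of $\ell_f(n)$ is as required.

Finally, suppose (1) fails. Then $\degd$ computes a path $f$ through a computable tree $T\subseteq\omega^{<\omega}$ with no computable paths. Let $h(e)$ be the least $k$ such that $\varphi_e\restr k$ is either undefined or not in $T$. Then $h$ is total and $\dego'$-computable, and $f$ and $h$ witness the failure of (3).
\end{proof}

\section{Exact pairs}\label{sec:exact}

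Degrees $\degb_0$ and $\degb_1$ form an exact pair for an ideal $\I$ if $\I$ is the set of degrees lying below both of them. To describe the jumps of such pairs, we need a weak notion of a presentation of $\I$.

\begin{definition}
A set $E$ \emph{lists} the ideal $\I$ if there are uniformly partial $E$-computable $\{0,1\}$-valued functions $\alpha_0,\alpha_1,\ldots$, each defined on an initial segment of $\omega$, such that the degrees of the total $\alpha_n$ generate $\I$.
\end{definition}

For example, $\bigoplus_nA_n$ lists the ideal generated by the sets $A_n$. The implication from (2) to (3) below therefore contains Theorem 2.1 of \cite{fs-ideals}.

\begin{thm}\label{thm:main}
Let $\I\neq\{\dego\}$ be a countable ideal of degrees that are low for isomorphism. The following are equivalent for a degree $\degc$.
\begin{enumerate}
\item $\degc=(\degd_0\oplus\degd_1)'$ for some exact pair $\degd_0,\degd_1$ for $\I$.
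\item $\degc$ computes $E'$ for some set $E$ that lists $\I$.
\item $\I$ has an exact pair of incomparable degrees $\degb_0,\degb_1$ such that $\degb_0\oplus\degb_1$ is low for isomorphism and $\degb_0'=\degb_1'=(\degb_0\oplus\degb_1)'=\degc$.
\end{enumerate}
\end{thm}

The same construction will settle the remaining case.

\begin{thm}\label{thm:zero}
The following are equivalent for a degree $\degc$.
\begin{enumerate}
\item $\degc$ is the jump of a nonzero degree that is low for isomorphism.
\item $\degc\geq\dego'$, and $\degc$ is hyperimmune relative to $\dego'$.
\item There is a minimal pair $\degb_0,\degb_1$ such that $\degb_0\oplus\degb_1$ is low for isomorphism and $\degb_0'=\degb_1'=(\degb_0\oplus\degb_1)'=\degc$.
\end{enumerate}
\end{thm}

To avoid a special $\Pi^0_2$ class, we try to build an element of it by finite extensions and move to the point at which this search gets stuck. This is the analogue for classes of the back-and-forth argument in \cite{fs-ideals}. Our oracle may be unable to tell which classes are special, so we follow each search for only a bounded number of steps. Bounding searches with an escaping function is a familiar method, found for instance in Kurtz's work on weak genericity \cite{kurtz83}. Here the function comes from Lemma \ref{lem:escape}.

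That lemma applies to one oracle at a time, so each search must use a fixed finite part of the ideal, however late it is run. We therefore allow blanks in the columns that code the ideal. A requirement can then abandon the columns it is not permitted to read, without disturbing anything we have forced about the jump, and their coding starts again elsewhere. Coding is also restarted finitely often, with a different forcing, in \cite{ks09}.

\begin{notation}
An \emph{array} is a function $B:\omega\times\omega\rightarrow\{0,1,\blank\}$, which we identify with an element of $3^\omega$. We call $\blank$ a \emph{blank} and $B(c,\cdot)$ \emph{column} $c$. The even columns form \emph{side} 0, the odd columns form \emph{side} 1, and $B_j$ is the restriction of $B$ to side $j$. The columns $4s$ and $4s+1$, for $s\in\omega$, are \emph{reserved}.

A \emph{block} is a sequence $\tau=\langle\tau_c\mid c\in\omega\rangle$ of finite strings over $\{0,1,\blank\}$, almost all of which are empty. Extension of a block by a block or an array is defined column by column, and $\tau^j$ denotes side $j$ of $\tau$. A block is \emph{$k$-long} if its first $k$ columns have length at least $k$. A computation with a block as its oracle converges only if the block answers all of its queries. An array \emph{meets} a set of blocks if it extends one of them.
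\end{notation}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:zero}]
In both theorems, (3) clearly implies (1). To see that (1) implies (2) in Theorem \ref{thm:main}, fix $D_j\in\degd_j$ and let $\alpha_{\langle e,i\rangle}$ be the longest finite or infinite binary sequence that is an initial segment of both $\Phi_e^{D_0}$ and $\Phi_i^{D_1}$. The total functions in this list are exactly the sets in $\I$, so $D_0\oplus D_1$ lists $\I$. In Theorem \ref{thm:zero}, (1) implies (2) by Proposition \ref{prop:char}, since $\ell_f\leq_T f'$ for every noncomputable $f$.

It remains to derive (3) from (2). Fix $C\in\degc$ and a set $E$ with $E'\leq_T C$ that lists $\I$ by means of $\alpha_0,\alpha_1,\ldots$. For Theorem \ref{thm:zero}, we take $\I=\{\dego\}$ and $E=\emptyset$. We will build an array $B$ and let $\degb_j$ be the degree of $B_j$.

We first describe our conditions. There are two kinds of \emph{instructions}. A string of length at least $x$ \emph{obeys} $\const(x,v)$ if all its entries from position $x$ on are equal to $v$. It obeys $\cpy(x,n)$ if erasing its first $x$ entries and then all blanks leaves an initial segment of $\alpha_n$. A \emph{precondition} $p$ consists of a block $\sigma$, called its \emph{stem}, and an assignment of one instruction to each of finitely many columns $c$, with $x\leq|\sigma_c|$. The other columns are \emph{free}, and a column with an instruction $\cpy(x,n)$ is \emph{copying} $\alpha_n$. Preconditions are finite objects, and we identify them with the natural numbers by an effective bijection.

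Let $T_p$ be the set of blocks that extend $\sigma$ and obey all the instructions of $p$. We call $p$ a \emph{condition} if $\sigma\in T_p$. We will alter conditions in only three ways.
\begin{enumerate}
\item[(M1)] Replace the stem with an element of $T_p$.
\item[(M2)] Assign $\const(|\sigma_c|,v)$ or $\cpy(|\sigma_c|,n)$ to a free column $c$.
\item[(M3)] \emph{Close} a copying column $c$ by replacing its instruction with $\const(|\sigma_c|,\blank)$.
\end{enumerate}
Each move turns a condition $p$ into a condition $q$ with $T_q\subseteq T_p$. For (M3), this is because appending blanks never violates a copying instruction. We also have the following properties.
\begin{enumerate}
\item[(P1)] $T_p$ is c.e.\ in $E$, uniformly in $p$. Moreover, each $T_p$ belongs to $\I$, since it is computable from the graphs of finitely many $\alpha_n$, each of which is either finite or the graph of a total function in $\I$.
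\item[(P2)] For every $k$, each element of $T_p$ has a $k$-long extension in $T_p$: pad the constant columns with their constants and the other columns with blanks.
\item[(P3)] If $\tau,\rho\in T_p$, then the block with sides $\tau^0$ and $\rho^1$ is in $T_p$.
\end{enumerate}

Let $\langle W_s\rangle$ be an effective list of the c.e.\ sets of blocks that are closed under extension. Fix uniformly c.e.\ sets of blocks $V_{i,k}$, also closed under extension, such that
\[
\cP_i=\{B\mid B\text{ meets }V_{i,k}\text{ for every }k\}
\]
runs through all $\Pi^0_2$ classes of arrays. In addition to coding $\I$ and $C$ and deciding each $W_s$, we must meet the requirements
\begin{description}
\item[$\mathcal{S}_i$] If $\cP_i$ is special, then $B\notin\cP_i$.
\end{description}

The search for $\mathcal{S}_i$ from a precondition $p$ runs as follows. Let $p[i]$ be the result of closing every column of $p$ that is copying some $\alpha_n$ with $n\geq i$. Let $\pi_0$ be the stem of $p$. Given $\pi_k$, let $\pi_{k+1}$ be the first block in the enumeration of $V_{i,k}$ that extends $\pi_k$, is $k$-long, and belongs to $T_{p[i]}$. Let $r_i(p)$ be the least $k$ for which there is no such block, or $\infty$ if there always is one.

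If $p$ is a condition and $k=r_i(p)$ is finite, let $N_i(p)$ be the condition obtained from $p[i]$ by replacing its stem with $\pi_k$. By (P2) and the closure of $V_{i,k}$ under extension,
\begin{equation}\label{eq:stuck}
T_{N_i(p)}\cap V_{i,k}=\emptyset.
\end{equation}
By (P1), $E'$ can determine whether $\pi_{k+1}$ exists and find it if it does. Thus $C$ can decide whether $r_i(p)\leq t$, uniformly in $i$, $p$, and $t$, and in that case it can compute $N_i(p)$.

\begin{lemma}\label{lem:clock}
There is a nondecreasing function $g\leq_T C$ such that, whenever $\cP_i$ is special, $g(n)>\max_{p\leq n}r_i(p)$ for infinitely many $n$.
\end{lemma}

\begin{proof}
The set $X_i=\{\langle n,x,v\rangle\mid n<i\text{ and }\alpha_n(x)\conv=v\}$ belongs to $\I$. The search for $\mathcal{S}_i$ is effective except for its tests of membership in $T_{p[i]}$, and these only ask whether certain binary strings $\eta$ are initial segments of $\alpha_n$ for $n<i$. We can run the search with an arbitrary oracle $Y$ by answering such a question positively when $Y(\langle n,x,\eta(x)\rangle)=1$ for all $x<|\eta|$.

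Let $\Theta_i^{Y\oplus u}(p,k)$ converge if and only if the search from $p$ with oracle $Y$ finds $\pi_{k+1}$; the second half of the oracle is ignored. Then $r_{\Theta_i}^{X_i\oplus u}=r_i$ for every $u$. If $Y$ is computable and the search finds every $\pi_k$, then $\bigcup_k\pi_k$ is a computable array in $\cP_i$. Therefore, $\Theta_i$ stalls whenever $\cP_i$ is special.

If $\I\neq\{\dego\}$, fix a noncomputable $f$ in $\I$ and let $g=\ell_f$. Since $f\leq_T E$, we have $g\leq_T E'\leq_T C$. For every $i$, the join $X_i\oplus f$ is in $\I$ and so is low for isomorphism. Lemma \ref{lem:escape}, applied to $X_i\oplus f$, $f$, and $\Theta_i$, gives the conclusion.

If $\I=\{\dego\}$, then each $X_i$ is computable, so $r_i$ is finite-valued and $\dego'$-computable whenever $\cP_i$ is special. By hypothesis, $C$ computes a function $g$ that no $\dego'$-computable function dominates, and we may take $g$ to be nondecreasing.
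\end{proof}

\begin{construct}
We define conditions $p_0,p_1,\ldots$. The condition $p_0$ has an empty stem and no instructions. At the beginning of stage $s$, we have $p_s$, and the reserved columns $4s'$ and $4s'+1$ are free for all $s'\geq s$.

For a condition $q$ in which columns $4s$ and $4s+1$ are free, let $F_s(q)$ be the result of performing the following steps in order.
\begin{enumerate}
\item[(a)] For each $j<2$ and $n\leq s$ such that no column on side $j$ is copying $\alpha_n$, use (M2) to make the least free unreserved column on side $j$ copy $\alpha_n$.
\item[(b)] To each copying column, append the next bit of the function it is copying, if that function has another bit.
\item[(c)] Use (M2) to make columns $4s$ and $4s+1$ constant from now on, with value $C(s)$.
\item[(d)] Pad the stem as in (P2) to make it $s$-long.
\item[(e)] If the resulting condition $q'$ satisfies $T_{q'}\cap W_s\neq\emptyset$, replace its stem with the least element of this intersection.
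\end{enumerate}
By (P1), $C$ computes $F_s(q)$ uniformly in $s$ and $q$.

For each $t$, let $i(t)$ be the least $i\leq s$ such that $\mathcal{S}_i$ has not yet acted and $r_i(p_s)\leq t$, if there is one. Set
\[
q(t)=\begin{cases}F_s(N_{i(t)}(p_s))&\text{if $i(t)$ is defined,}\\ F_s(p_s)&\text{otherwise.}\end{cases}
\]
As $t$ varies, $q(t)$ takes at most $s+2$ values, so there is a least $t_s$ such that $t_s\geq g(q(t_s))$. Let $p_{s+1}=q(t_s)$. If $i(t_s)$ is defined, we say that $\mathcal{S}_{i(t_s)}$ \emph{acts} at stage $s$. Note that the bound used at stage $s$ is large enough for the \emph{next} condition:
\begin{equation}\label{eq:ahead}
t_s\geq g(p_{s+1}).
\end{equation}
Finally, let $B$ be the union of the stems. By step (d), $B$ is an array.
\end{construct}

\begin{verify}
The sequence $\langle p_s\rangle$ is computable from $C$, and each $\mathcal{S}_i$ acts at most once. Every block contained in $B$ is contained in the stem of $p_u$ for all large $u$, and this stem lies in $T_{p_s}$ when $u\geq s$. Together with step (e), this shows that
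\begin{equation}\label{eq:generic}
B\text{ meets }W_s\quad\Longleftrightarrow\quad T_{p_{s+1}}\cap W_s\neq\emptyset.
\end{equation}
\end{verify}

\begin{lemma}
Every $\mathcal{S}_i$ is met, and hence $B$ is low for isomorphism.
\end{lemma}

\begin{proof}
If $\mathcal{S}_i$ acts, then by \eqref{eq:stuck}, there is a $k$ such that no later stem is in $V_{i,k}$, and so $B\notin\cP_i$. Suppose for a contradiction that $\cP_i$ is special and $\mathcal{S}_i$ never acts. Fix $s_0\geq i$ such that no $\mathcal{S}_{i'}$ with $i'<i$ acts at any stage $s\geq s_0$. Then $r_i(p_s)>t_s$ for all $s\geq s_0$, since otherwise $i(t_s)$ would be defined and at most $i$.

By step (d), the numbers $p_s$ are unbounded. Given $n\geq p_{s_0}$, let $s\geq s_0$ be least such that $p_{s+1}>n$. Then $p_s\leq n$, so by \eqref{eq:ahead},
\[
g(n)\leq g(p_{s+1})\leq t_s<r_i(p_s)\leq\max_{p\leq n}r_i(p).
\]
This holds for all $n\geq p_{s_0}$, contradicting Lemma \ref{lem:clock}. Thus $B$ lies in no special $\Pi^0_2$ class, and Lemma \ref{lem:pi2} applies.
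\end{proof}

\begin{lemma}\label{lem:exact}
$B_0$ and $B_1$ are Turing incomparable and form an exact pair for $\I$.
\end{lemma}

\begin{proof}
Suppose $\alpha_n$ is total. A column copying $\alpha_n$ is closed only when some $\mathcal{S}_i$ with $i\leq n$ acts, and this happens finitely often. By step (a), each side therefore has a column that receives an instruction $\cpy(x,n)$ and keeps it forever. By step (b), erasing the first $x$ entries and all blanks from this column leaves all of $\alpha_n$. Hence both $B_0$ and $B_1$ bound $\I$.

Now suppose $\Phi_e^{B_0}=\Phi_i^{B_1}=h$ is total. Then $B$ does not meet
\[
W=\{\tau\mid(\exists x)\,[\Phi_e^{\tau^0}(x)\conv\neq\Phi_i^{\tau^1}(x)\conv]\},
\]
so by \eqref{eq:generic}, $T_p\cap W=\emptyset$ for some condition $p$ in our sequence. Fix $x$. A sufficiently late stem $\rho\in T_p$ satisfies $\Phi_e^{\rho^0}(x)\conv=\Phi_i^{\rho^1}(x)\conv=h(x)$. If $\tau$ is any element of $T_p$ with $\Phi_e^{\tau^0}(x)\conv$, then by (P3), the block with sides $\tau^0$ and $\rho^1$ is not in $W$, so $\Phi_e^{\tau^0}(x)=h(x)$. Searching for such a $\tau$ computes $h$ from $T_p$, and so $h$ belongs to $\I$ by (P1).

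Finally, suppose $B_0=\Phi_e^{B_1}$. Let $W$ be the set of blocks $\tau$ such that some convergent value of $\Phi_e^{\tau^1}$ differs from the corresponding entry of $\tau^0$. Again, $T_p\cap W=\emptyset$ for some $p$ in our sequence. Choose a column $c$ on side 0 that is free in $p$ and empty in the stem of $p$, and choose a stem $\rho\in T_p$ such that $\Phi_e^{\rho^1}$ converges at the position $(c,0)$. Replacing $\rho_c$ with a single symbol different from this value produces an element of $T_p\cap W$, a contradiction. By symmetry, $B_1\not\leq_T B_0$ as well.
\end{proof}

\begin{lemma}\label{lem:jump}
$B_0'\equiv_T B_1'\equiv_T B'\equiv_T C$.
\end{lemma}

\begin{proof}
Given $e$, we can effectively find an $s$ such that $W_s=\{\tau\mid\Phi_e^\tau(e)\conv\}$. By \eqref{eq:generic} and (P1), $C$ can decide whether $B$ meets $W_s$, so $B'\leq_T C$. By step (c), and because constant instructions are never changed, $C(s)=\lim_xB(4s+j,x)$ for each $j<2$. Hence $C\leq_T B_j'\leq_T B'$.
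\end{proof}

Since $B\equiv_T B_0\oplus B_1$, these lemmas establish (3) in both theorems.
\end{proof}

Every set lists the principal ideal it generates, so Theorem \ref{thm:main} has the following consequence.

\begin{cor}\label{cor:friedberg}
If $\dega\neq\dego$ is low for isomorphism and $\degc\geq\dega'$, then there is a $\degb>\dega$ that is low for isomorphism and satisfies $\degb'=\degc$. In particular, there is such a $\degb$ with $\degb'=\dega'$.
\end{cor}

Thus $\dego$ is the only degree $\dega$ that is low for isomorphism and has no other such degree between $\dega$ and $\dega'$.

Franklin and Solomon also obtained their exact pair theorem for the non-DNC degrees and the non-PA degrees \cite{fs-ideals}. Recall that a total function $h$ is DNC if there is no $x$ with $h(x)=\varphi_x(x)\conv$. A degree is DNC if it computes such a function, and it is PA if it computes a $\{0,1\}$-valued one. These cases are easier, since they need no time bounds.

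\begin{cor}
Theorem \ref{thm:main} remains true, even for $\I=\{\dego\}$, if ``low for isomorphism'' is replaced throughout by ``non-DNC'' or throughout by ``non-PA.''
\end{cor}

\begin{proof}
Run the construction with $p_{s+1}=F_s(p_s)$. The proofs of \eqref{eq:generic} and of Lemmas \ref{lem:exact} and \ref{lem:jump} are unchanged. If $\Phi_e^B$ is DNC, then $B$ does not meet $W=\{\tau\mid(\exists x)\,[\Phi_e^\tau(x)\conv=\varphi_x(x)\conv]\}$, so $T_p\cap W=\emptyset$ for some $p$ in our sequence. The function sending $x$ to the first convergent value $\Phi_e^\tau(x)$ found with $\tau\in T_p$ is then a DNC function in $\I$. For the non-PA degrees, add to $W$ all blocks $\tau$ such that $\Phi_e^\tau$ takes a value greater than 1.
\end{proof}

\section{Maximal ideals}\label{sec:max}

We next ask how the upper bounds of $\I$ can interact with a degree $\degd\notin\I$. Call $\degd$ \emph{compatible with} $\I$ if $\degd\oplus\dega$ is low for isomorphism for every $\dega\in\I$. For such a $\degd$, Theorem \ref{thm:main} gives an upper bound for $\I\cup\{\degd\}$ that is low for isomorphism. We can also arrange the opposite extreme.

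\begin{thm}\label{thm:join}
Let $\I$ be a countable ideal of degrees that are low for isomorphism, and let $\degd\notin\I$ be compatible with $\I$. For every sufficiently large degree $\degc$, there is an exact pair $\degb_0,\degb_1$ for $\I$ such that $\degb_0\oplus\degb_1$ is low for isomorphism and $\degb_0\oplus\degd=\degb_1\oplus\degd=\degc$.
\end{thm}

The proof combines the usual exact pair construction with the coding method of Posner and Robinson \cite{pr81}. Compatibility allows our searches to consult $\degd$ and still get stuck.

\begin{proof}
Let $A_0,A_1,\ldots$ be the sets in $\I$, and let $A=\bigoplus_nA_n$. Let $D\in\degd$ be the join of a set with its complement, so that $D$ is not c.e.\ in any member of $\I$. Fix any $C\geq_T(A\oplus D)'\oplus\emptyset'''$.

In this proof, a \emph{stem} is a pair $\sigma=(\sigma_0,\sigma_1)$ of binary strings of the same length $|\sigma|$, and column $c$ consists of the positions $\langle0,c\rangle<\langle1,c\rangle<\cdots$. A stem $\tau$ extending $\sigma$ is an \emph{$s$-extension} of $\sigma$ if
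\[
\tau_0(\langle x,n+1\rangle)=\tau_1(\langle x,n+1\rangle)=A_n(x)
\]
whenever $n<s$ and $|\sigma|\leq\langle x,n+1\rangle<|\tau|$. At stage $s$, we write $\sigma[m]$ for the shortest $s$-extension of $\sigma$ whose new entries in column 0 read $0^m1$ on both sides and whose remaining new entries are 0 unless prescribed by the displayed equation. To \emph{signal} $m$ is to replace the current stem $\sigma$ with $\sigma[m]$. As before, we list the $\Pi^0_2$ classes $\cP_s$ of pairs of sets by means of uniformly c.e.\ sets of stems $V_{s,k}$ that are closed under extension.

Let $W$ be a c.e.\ set of stems that is closed under extension. An \emph{attempt} on $W$ from the stem $\sigma$ at stage $s$ proceeds as follows. The set
\[
M=\{m\mid\sigma[m]\text{ has an $s$-extension in }W\}
\]
is c.e.\ in $\bigoplus_{n<s}A_n$, so $M\neq D$. If $M\not\subseteq D$, find the least triple $\langle m,\tau,t\rangle$ such that $m\notin D$ and $\tau$ is an $s$-extension of $\sigma[m]$ that enters $W$ within $t$ steps. The new stem is $\tau$, and the attempt \emph{succeeds}. If $M\subseteq D$, signal the least $m\in D-M$. In this case, the attempt \emph{fails}, and no $s$-extension of the new stem is in $W$.

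\begin{construct}
We begin with the empty stem. Stage $s=\langle e,i\rangle$ has three steps.

First, signal $C(s)$.

Second, if $\cP_s$ is not special, signal 0. If it is special, signal 1 and then make attempts on $V_{s,0},V_{s,1},\ldots$ in turn until one of them fails. One must fail: otherwise, the union of the resulting stems would be an element of $\cP_s$ computable from $D\oplus\bigoplus_{n<s}A_n$, contradicting compatibility and Lemma \ref{lem:pi2}.

Third, make an attempt on $\{\tau\mid(\exists x)\,[\Phi_e^{\tau_0}(x)\conv\neq\Phi_i^{\tau_1}(x)\conv]\}$.

Let $(B_0,B_1)$ be the union of the stems.
\end{construct}

\begin{verify}
If $\sigma$ is the current stem at some point of stage $s$, then all later stems are $s$-extensions of $\sigma$. Consequently, column $n+1$ of each $B_j$ differs only finitely from $A_n$, and $(B_0,B_1)$ does not meet any set on which an attempt fails. Thus $B_0$ and $B_1$ bound $\I$, and by the second step and Lemma \ref{lem:pi2}, $B_0\oplus B_1$ is low for isomorphism.

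Suppose $\Phi_e^{B_0}=\Phi_i^{B_1}=h$ is total. The last attempt at stage $s=\langle e,i\rangle$ must fail, say with resulting stem $\sigma$. For each $x$, there is an $s$-extension $\tau$ of $\sigma$ with $\Phi_e^{\tau_0}(x)\conv$. Any such computation gives $h(x)$, since otherwise we could pad $\tau_0$ and pair it with a long initial segment of $B_1$ to obtain an $s$-extension of $\sigma$ with a disagreement. Hence $h\leq_T\bigoplus_{n<s}A_n$, and the pair is exact.

The set of $s$ for which $\cP_s$ is special is $\Pi^0_3$, and attempts can be carried out uniformly in $(A\oplus D)'$. Therefore, $B_j\oplus D\leq_T C$.

For the reverse reduction, we show that $B_j\oplus D$ can retrace the construction. Suppose it has recovered everything up to some point of stage $s$, including both sides of the current stem $\sigma$. At all positions from $|\sigma|$ on, columns $1,\ldots,s$ of $B_j$ agree with $A_0,\ldots,A_{s-1}$. Hence $B_j$ can recognize the $s$-extensions of $\sigma$ and compute each $\sigma[m]$. It can also read from its column 0 the number $m$ such that the next stem extends $\sigma[m]$. If the next move is a signal outside an attempt, the new stem is $\sigma[m]$. If it is an attempt and $m\in D$, then the attempt failed, and the new stem is again $\sigma[m]$. If it is an attempt and $m\notin D$, then it succeeded, and $B_j\oplus D$ can repeat the search for the least triple. The signals and the outcomes of the attempts determine which move comes next. In particular, $B_j\oplus D$ recovers the first signal of every stage, so $C\leq_T B_j\oplus D$.
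\end{verify}
\end{proof}

By a \emph{maximal ideal}, we mean one that is maximal among the ideals consisting of degrees that are low for isomorphism. By Zorn's lemma, each ideal of such degrees is contained in a maximal ideal.

\begin{cor}
Every countable ideal $\I$ of degrees that are low for isomorphism is the intersection of the maximal ideals containing it. Moreover, $\dego$ is the only degree whose join with every degree that is low for isomorphism is low for isomorphism.
\end{cor}

\begin{proof}
Let $\degd\notin\I$. If $\degd$ is not compatible with $\I$, then no maximal ideal containing $\I$ contains $\degd$. If it is compatible, Theorem \ref{thm:join} gives an upper bound $\degb_0$ for $\I$ that is low for isomorphism and satisfies $\degb_0\oplus\degd\geq\dego'$. This join is not low for isomorphism, so any maximal ideal containing $\degb_0$ contains $\I$ and omits $\degd$. The same argument with $\I=\{\dego\}$ gives the second statement.
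\end{proof}

We close with two limitations on our results. First, the join of an exact pair in Theorem \ref{thm:main}(1) cannot be replaced with an arbitrary upper bound, even if we allow finitely many extra jumps.

\begin{prop}
There are a nonzero countable ideal $\I$ of degrees that are low for isomorphism and an upper bound $\degd$ for $\I$ such that no upper bound for $\I$ that is arithmetical in $\degd$ is low for isomorphism.
\end{prop}

\begin{proof}
We define degrees $\dega_\eta$ for $\eta\in2^{<\omega}$, all low for isomorphism, starting from any nonzero one. Given $\dega_\eta$, choose $\dega_{\eta0}>\dega_\eta$ by Corollary \ref{cor:friedberg}. Theorem \ref{thm:join}, applied to the ideal below $\dega_\eta$ and the degree $\dega_{\eta0}$, gives $\dega_{\eta1}\geq\dega_\eta$ with $\dega_{\eta0}\oplus\dega_{\eta1}\geq\dego'$. Let $\degd$ bound all the $\dega_\eta$.

For $Z\in2^\omega$, let $\I_Z$ be the ideal generated by the degrees $\dega_{Z\restriction n}$. A degree that bounds $\I_Z$ for two different values of $Z$ lies above $\dego'$, so a degree that is low for isomorphism bounds $\I_Z$ for at most one $Z$. Since only countably many degrees are arithmetical in $\degd$, some $\I_Z$ is as required.
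\end{proof}

Second, compatibility cannot be omitted from Theorem \ref{thm:join}, even for $\I=\{\dego\}$. The counterexamples are the $\Delta^0_2$ 1-generic sets, which display a similar weakness as oracles in inductive inference \cite{ss91}.

\begin{prop}
Let $G$ be a $\Delta^0_2$ 1-generic set, and let $B$ be low for isomorphism. Every $\Delta^0_2$ set computable from $G\oplus B$ is computable from $G$. In particular, $\emptyset'\not\leq_T G\oplus B$.
\end{prop}

\begin{proof}
Suppose $Z=\Phi_e^{G\oplus B}$ is $\Delta^0_2$, and fix computable approximations $G_s$ and $Z_s$. The $\Pi^0_2$ class
\[
\{Y\mid(\forall n)(\exists s>n)(\forall x<n)\,[\Phi_e^{G_s\oplus Y}(x)\conv=Z_s(x)]\}
\]
contains $B$, so it has a computable element $Y$. Fix $x$. For infinitely many $s$, we have $\Phi_e^{G_s\oplus Y}(x)\conv=Z(x)$. Hence every initial segment of $G$ has an extension in the c.e.\ set $\{\gamma\mid\Phi_e^{\gamma\oplus Y}(x)\conv\}$, and $\Phi_e^{G\oplus Y}(x)$ converges by genericity. Since $G_s$ agrees with $G$ on the use of this computation for almost all $s$, its value is $Z(x)$. Thus $Z=\Phi_e^{G\oplus Y}\leq_T G$. The last statement follows because $G$ is low.
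\end{proof}

Theorem \ref{thm:main} places $\degb_0\oplus\degb_1$ below $(\degd_0\oplus\degd_1)'$. We do not know whether, for a nonprincipal ideal, it can always be placed below $\degd_0\oplus\degd_1$ itself.

\begin{thebibliography}{99}

\bibitem{fs-lowim}
J.~N.~Y. Franklin and R.~Solomon, \emph{Degrees that are low for isomorphism}, Computability \textbf{3} (2014), 73--89.

\bibitem{fs-ideals}
J.~N.~Y. Franklin and R.~Solomon, \emph{Lowness for isomorphism, countable ideals, and computable traceability}, arXiv:1909.06003, 2019.

\bibitem{ft-lowpaths}
J.~N.~Y. Franklin and D.~Turetsky, \emph{Taking the path computably travelled}, arXiv:1905.12199, 2019.

\bibitem{friedberg57}
R.~M. Friedberg, \emph{A criterion for completeness of degrees of unsolvability}, J. Symbolic Logic \textbf{22} (1957), 159--160.

\bibitem{hodes83}
H.~T. Hodes, \emph{More about uniform upper bounds on ideals of Turing degrees}, J. Symbolic Logic \textbf{48} (1983), 441--457.

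\bibitem{kp54}
S.~C. Kleene and E.~L. Post, \emph{The upper semi-lattice of degrees of recursive unsolvability}, Ann. of Math. (2) \textbf{59} (1954), 379--407.

\bibitem{ks09}
A.~Ku\v{c}era and T.~A. Slaman, \emph{Low upper bounds of ideals}, J. Symbolic Logic \textbf{74} (2009), 517--534.

\bibitem{kurtz83}
S.~A. Kurtz, \emph{Notions of weak genericity}, J. Symbolic Logic \textbf{48} (1983), 764--770.

\bibitem{pr81}
D.~B. Posner and R.~W. Robinson, \emph{Degrees joining to $\mathbf{0}'$}, J. Symbolic Logic \textbf{46} (1981), 714--722.

\bibitem{ss91}
T.~A. Slaman and R.~M. Solovay, \emph{When oracles do not help}, Proceedings of the Fourth Annual Workshop on Computational Learning Theory, Morgan Kaufmann, 1991, 379--383.

\bibitem{spector56}
C.~Spector, \emph{On degrees of recursive unsolvability}, Ann. of Math. (2) \textbf{64} (1956), 581--592.

\end{thebibliography}

\end{document}
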